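\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\AGM}{AGM}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title[Discrete interpolation inequalities and eigenvalue sums]
{Sharp discrete interpolation inequalities and sums over all eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\footnotesize\textbf{Abstract.}
The sharp interpolation inequalities on $\Z^d$ due to Ilyin, Laptev and Zelik
amount to a bound for the lowest eigenvalue of $-\Delta-V$. We prove that on
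$\Z^2$ the same bound holds for the sum over all negative eigenvalues
$-\lambda_j$, namely $\sum_j\AGM(\lambda_j,\lambda_j+8)\le\sum_nV(n)$, where
$\AGM$ is the arithmetic--geometric mean. This is a two-dimensional counterpart
of the Hundertmark--Lieb--Thomas and Hundertmark--Simon inequalities. It gives
the sharp constants in a two-parameter family of Lieb--Thirring inequalities
and in a logarithmic endpoint inequality. For $d\ge3$ we add all the excited
levels to the one-eigenvalue bound with a slightly smaller weight, and
determine the Lieb--Thirring constants up to a factor $1+O(1/d)$.}
\end{quote}

\section{Introduction}\label{S:Intro}

This paper is about the inequalities that control the maximum of a sequence
$u\in l^2(\Z^d)$ by the $l^2$-norms of $u$ and of its differences
$\D_iu(n)=u(n+e_i)-u(n)$. We write $\|\nabla u\|^2=\sum_i\|\D_iu\|^2$ and
$-\Delta=\sum_i\D_i^*\D_i$. For $\lambda>0$ the Green's function of
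$-\Delta+\lambda$ is
$$
G_\lambda(n)=\frac1{(2\pi)^d}\int_{\mathbb T^d}
\frac{e^{in\cdot x}\,dx}{\lambda+\varepsilon(x)},\qquad
\varepsilon(x)=4\sum_{i=1}^d\sin^2\frac{x_i}2 .
$$
Ilyin, Laptev and Zelik \cite{ILZ} started from the sharp inequality
\begin{equation}\label{additive}
\|u\|_\infty^2\le G_\lambda(0)\bigl(\|\nabla u\|^2+\lambda\|u\|^2\bigr).
\end{equation}
By optimizing in $\lambda$ they obtained their main result,
\begin{equation}\label{mult}
\|u\|_\infty^2\le\K_d(\theta)\|u\|^{2\theta}\|\nabla u\|^{2(1-\theta)},
\qquad
\K_d(\theta)=\frac{\sup_{\lambda>0}\lambda^\theta G_\lambda(0)}
{\theta^\theta(1-\theta)^{1-\theta}},
\end{equation}
as well as its refinements with correction terms. The constant is sharp. The
admissible exponents are $\theta\in[1/2,1]$ for $d=1$, $\theta\in(0,1]$ for
$d=2$, and $\theta\in[0,1]$ for $d\ge3$. We set $F_d(\lambda):=1/G_\lambda(0)$.
The formulas in \cite{ILZ}, together with Gauss's expression of the complete
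elliptic integral $K$ by the arithmetic--geometric mean, give
$$
F_1(\lambda)=\sqrt{\lambda(\lambda+4)},\qquad
F_2(\lambda)=\frac{\pi(4+\lambda)}{2K\bigl(\frac4{4+\lambda}\bigr)}
=\AGM(\lambda,\lambda+8).
$$

A short argument shows in which direction these sharp inequalities can still
be improved. Let $0\le V\in l^1(\Z^d)$, and let
$-\lambda_1\le-\lambda_2\le\dots<0$ be the negative eigenvalues of $-\Delta-V$,
counted with multiplicity. If $u$ is the ground state, then
$$
\|\nabla u\|^2+\lambda_1\|u\|^2=(Vu,u)\le\|u\|_\infty^2\sum_nV(n),
$$
and \eqref{additive} gives
\begin{equation}\label{one}
F_d(\lambda_1)\le\sum_nV(n).
\end{equation}
Conversely, for $V=F_d(\lambda)\delta$, where $\delta$ is the unit mass at a
point, \eqref{one} says that $-\Delta-V\ge-\lambda$, and this is
\eqref{additive}. Thus \eqref{additive} is equivalent to a bound for one
eigenvalue. We ask whether all the other eigenvalues can be added at no cost:
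\begin{equation}\label{all}
\sum_jF_d(\lambda_j)\le\sum_nV(n).
\end{equation}

For $d=1$ this is a theorem of Hundertmark and Simon \cite{HS}, the discrete
form of the sharp inequality of Hundertmark, Lieb and Thomas \cite{HLT}. For
$d\ge2$ the bound $\sum_j\lambda_j\le\sum_nV(n)$ is in
\cite[Theorem~5.2]{HS}. For $d\ge3$ the trace of the Birman--Schwinger operator
gives $N\le\K_d(0)\sum_nV(n)$ for the number $N$ of negative eigenvalues.
Bounds for $N$ on $\Z^2$ with a logarithmic weight are proved in \cite{MV}, and
logarithmic eigenvalue sums on $\mathbb R^2$ are estimated in \cite{KVW}. The
recent sharp Lieb--Thirring inequalities \cite{RS,OAI} concern the real line.
To our knowledge, for $d\ge2$ neither \eqref{all} nor the best constant in
$\sum_j\lambda_j^\theta\le C\sum_nV(n)$, $0<\theta<1$, was known.

Our main result, Theorem~\ref{T:2D}, is that \eqref{all} holds in the 2D case:
\begin{equation}\label{AGM}
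\sum_j\AGM(\lambda_j,\lambda_j+8)\le\sum_{n\in\Z^2}V(n).
\end{equation}
Equality holds for a non-zero $V$ exactly when $V$ is supported at one point.
As a consequence, the constants $\K_2(\theta)$ of \cite{ILZ} give the sharp
Lieb--Thirring constants: for all $0<\theta\le1$ and $0<q\le1$
\begin{equation}\label{LT2}
\sum_j\lambda_j^{\theta q}\le
\bigl(\theta^\theta(1-\theta)^{1-\theta}\K_2(\theta)\bigr)^q
\sum_{n\in\Z^2}V(n)^q .
\end{equation}
At the endpoint $\theta=0$ we obtain
\begin{equation}\label{log}
\sum_j\frac{1+\lambda_j/8}{\ln(6+32/\lambda_j)}\le
\frac1{4\pi}\sum_{n\in\Z^2}V(n),
\end{equation}
where neither $1/(4\pi)$ nor $32$ can be decreased.

For $d\ge3$ we prove in Theorem~\ref{T:3D} that
\begin{equation}\label{3D}
F_d(\lambda_1)+\sum_{j\ge2}\Bigl(\lambda_j+\frac1{\K_d(0)}\Bigr)
\le\sum_{n\in\Z^d}V(n).
\end{equation}
This contains \eqref{one}, and hence \eqref{mult} for every $\theta$. It also
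shows that the left-hand sides of the two known bounds can be added:
\begin{equation}\label{merge}
\frac N{\K_d(0)}+\sum_j\lambda_j\le\sum_{n\in\Z^d}V(n).
\end{equation}
We do not prove \eqref{all} itself for $d\ge3$. We obtain it for the first two
eigenvalues, and for the whole sum with an explicit factor $c_d$ on the right,
where $c_3<1.27$ and $c_d=1+\frac1{8d}+O(d^{-2})$. For the operator $\Delta^2$
on $\Z$, which is also treated in \cite{ILZ}, the analog of \eqref{all} is
false.

The majorization scheme that we use comes from \cite{HLT,HLW,HS}. It reduces
\eqref{all} to the positive definiteness of $n\mapsto G_\lambda(n)/G_\mu(n)$ for
$\lambda>\mu$. For $d=1$ this ratio is a geometric sequence in $|n|$, and the
property is immediate. The main new step is to prove it for $d=2$
(Theorem~\ref{T:pd}). We do this by passing to anisotropic lattices, where the
logarithmic derivatives of the Green's function solve a pair of coupled Riccati
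equations. We also show that the property fails for every $d\ge3$.

\section{General scheme and 1D case}\label{S:1D}

From now on $0\le V\in l^1(\Z^d)$, $V\not\equiv0$, and $\Omega$ is the support
of $V$. A real even function $r$ on $\Z^d$ is \emph{positive definite} if all
finite matrices $(r(n-m))$ are positive semidefinite. For such $r$ let $L[r]$
be the operator in $l^2(\Omega)$ with the matrix
$$
L[r](n,m)=\sqrt{V(n)}\,r(n-m)\sqrt{V(m)}.
$$
It is non-negative and has trace $r(0)\sum_nV(n)$. We denote its eigenvalues by
$\sigma_1[r]\ge\sigma_2[r]\ge\dots$ and set
$S_k[r]=\sigma_1[r]+\dots+\sigma_k[r]$. By Ky Fan's principle, $S_k[r]$ is the
maximum of $\Tr PL[r]$ over orthogonal projections $P$ of rank $k$.

Let $r_\lambda:=G_\lambda/G_\lambda(0)$. The Birman--Schwinger principle
\cite[Proposition~2.5]{HS} states that
\begin{equation}\label{BS}
\sigma_j[G_{\lambda_j}]=1,\quad\text{that is,}\quad
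F_d(\lambda_j)=\sigma_j[r_{\lambda_j}].
\end{equation}
Let $\mathbb P_n$ be the law of the simple random walk started at $n$, and let
$T\ge0$ be the time of its first visit to the origin. Expanding $G_\lambda$ in
the Neumann series and cutting each path at time $T$, we get
\begin{equation}\label{walk}
r_\lambda(n)=\sum_{l\ge0}z^l\,\mathbb P_n(T=l),\qquad z=\frac{2d}{2d+\lambda}.
\end{equation}
In particular, $r_\lambda(n)$ is positive, and for $n\ne0$ it is strictly
decreasing in~$\lambda$.

The next lemma is the argument of \cite{HLT}, with the averaging proof from
\cite{HLW}.

\begin{lemma}\label{L:major}
Let $\rho_\lambda$, $\lambda>0$, be positive definite functions with
$\rho_\lambda(n)>0$ and $\rho_\lambda(0)=1$. Suppose that
$\rho_\lambda/\rho_\mu$ is positive definite whenever $\lambda>\mu$. Then for
any sequence $\nu_1\ge\nu_2\ge\dots>0$ of at most $|\Omega|$ terms
$$
\sum_j\sigma_j[\rho_{\nu_j}]\le\sum_nV(n).
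$$
\end{lemma}

\begin{proof}
Let $\lambda\ge\mu$. By Bochner's theorem,
$\rho_\lambda(n)/\rho_\mu(n)=\int e^{in\cdot x}\,m(dx)$ for a probability
measure $m$ on $\mathbb T^d$. If $U_x$ is the unitary operator of
multiplication by $e^{in\cdot x}$, then
$$
L[\rho_\lambda]=\int U_xL[\rho_\mu]U_x^*\,m(dx).
$$
Ky Fan's principle gives $S_k[\rho_\lambda]\le S_k[\rho_\mu]$. Consequently,
$$
S_k[\rho_{\nu_k}]+\sigma_{k+1}[\rho_{\nu_{k+1}}]\le S_{k+1}[\rho_{\nu_{k+1}}].
$$
By induction,
$\sum_{j\le k}\sigma_j[\rho_{\nu_j}]\le S_k[\rho_{\nu_k}]\le\sum_nV(n)$ for
every $k$.
\end{proof}

\begin{proposition}\label{P:scheme}
\textup{(i)} In every dimension, if there are at least two negative
eigenvalues, then $F_d(\lambda_1)+F_d(\lambda_2)<\sum_nV(n)$.

\textup{(ii)} If $G_\lambda/G_\mu$ is positive definite on $\Z^d$ for all
$\lambda>\mu>0$, then \eqref{all} holds, and it is strict when $|\Omega|\ge2$.
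\end{proposition}

\begin{proof}
Suppose first that there are at least two negative eigenvalues, so that
$|\Omega|\ge2$. The matrix $L[r_\lambda]$ has positive entries. By the
Perron--Frobenius theorem its top eigenvalue is simple and has a strictly
positive eigenvector. Hence $\lambda_1>\lambda_2$ by \eqref{BS}, and
\eqref{walk} gives
$$
F_d(\lambda_1)=\sigma_1[r_{\lambda_1}]<\sigma_1[r_{\lambda_2}].
$$
Adding $F_d(\lambda_2)=\sigma_2[r_{\lambda_2}]$ proves (i). For (ii) we apply
Lemma~\ref{L:major} to $\rho_\lambda=r_\lambda$ and the sequence
$\lambda_2,\lambda_2,\lambda_3,\lambda_4,\dots$.

If there is one negative eigenvalue, then
$F_d(\lambda_1)=\sigma_1[r_{\lambda_1}]\le\Tr L[r_{\lambda_1}]$. This is strict
for $|\Omega|\ge2$, since $L[r_{\lambda_1}]$ has trivial kernel. If there is no
negative eigenvalue, there is nothing to prove.
\end{proof}

For $d=1$ we have $r_\lambda(n)=r_\lambda(1)^{|n|}$. So
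$r_\lambda(n)/r_\mu(n)=\kappa^{|n|}$ with $0<\kappa<1$, and these are the
Fourier coefficients of the Poisson kernel. Proposition~\ref{P:scheme} then
gives the Hundertmark--Simon inequality.

\section{2D case}\label{S:2D}

Fix a finite set $E\subset\Z^2$. In this section functions of $n$ are
restricted to the finite set $E-E$, and algebraic operations on them are
pointwise. Let $\cN$ be the set of even functions $f:E-E\to[0,\infty)$ of
\emph{negative type}, that is,
$$
\sum_{n,m\in E}\gamma_n\gamma_mf(n-m)\le0
\quad\text{for all real $\gamma_n$ with}\quad\sum_{n\in E}\gamma_n=0 .
$$
This is a closed convex cone. It contains the non-negative constants and the
functions $n_i^2$ and $|n_i|$. Schoenberg's theorem \cite{Sch} says that for
$f\in\cN$ and $\tau\ge0$ the matrix $(e^{-\tau f(n-m)})_{n,m\in E}$ is positive
semidefinite. Hence $1-e^{-\tau f}\in\cN$, and for $h>0$
\begin{equation}\label{Phi}
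\Phi_h(f):=\frac f{1+hf}=\frac1h\int_0^\infty(1-e^{-h\tau f})e^{-\tau}\,d\tau
\in\cN.
\end{equation}
We write $\dist(f)$ for the distance from $f$ to $\cN$ in the maximum norm.
Since $\cN$ is a convex cone, $\dist$ is subadditive and positively
homogeneous.

The first lemma is a quantitative form of the principle that Riccati equations
preserve negative type. In one variable the principle is familiar from ratios
of Bessel functions; compare \cite{HW}.

\begin{lemma}\label{L:Riccati}
Let $X=X(s;n)\ge0$ be continuously differentiable in $s\in(-\infty,s_0]$, and
put $Q=\partial_sX+X^2$. If $X(s)$ tends to an element of $\cN$ as
$s\to-\infty$, then
$$
\dist(X(s_0))\le\int_{-\infty}^{s_0}\dist(Q(s))\,ds.
$$
\end{lemma}

\begin{proof}
The map $\Phi_h$ is $1$-Lipschitz on $[0,\infty)$, and it preserves $\cN$ by
\eqref{Phi}. Therefore $\dist(\Phi_h(f))\le\dist(f)$ for every $f\ge0$. Since
$\Phi_h(X)=X-hX^2+O(h^2)$, we have
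$$
X(s+h)=\Phi_h(X(s))+hQ(s)+o(h),\qquad h\to0^+.
$$
It follows that
$$
\dist(X(s+h))\le\dist(X(s))+h\dist(Q(s))+o(h).
$$
So the derivative of the locally Lipschitz function $\dist(X(s))$ is at most
$\dist(Q(s))$ almost everywhere. This function tends to $0$ at $-\infty$, and
integration finishes the proof.
\end{proof}

We now introduce the Green's function of the anisotropic lattice. For
$z_1,z_2>0$ with $z_1+z_2<1$ let
$$
g(n)=\frac1{4\pi^2}\int_{\mathbb T^2}\frac{e^{in\cdot x}}{W}\,dx,\qquad
W=1-z_1\cos x_1-z_2\cos x_2 .
$$
Expanding $1/W$ in a geometric series, we see that
$g(n)=z_1^{|n_1|}z_2^{|n_2|}h_n(z_1,z_2)$. Here $h_n$ is a power series with
non-negative coefficients, $h_n(0,0)>0$, and the series converges for
$|z_1|+|z_2|<1$. Therefore the functions
$$
\phi_i:=z_i\partial_{z_i}\ln g=|n_i|+\frac{z_i\partial_{z_i}h_n}{h_n},
\qquad\phi:=\phi_1+\phi_2,
$$
are non-negative and extend continuously to the triangle
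$$
\mathcal T=\{z_1,z_2\ge0,\ z_1+z_2<1\},
$$
with $\phi_i=|n_i|$ on the side $z_i=0$. Our aim is to show that $\phi\in\cN$.

We use the coordinates
\begin{equation}\label{Bailey}
z_1=\cos a\cos b,\qquad z_2=\sin a\sin b,\qquad 0<a<b<\pi/2 .
\end{equation}
They cover the interior of $\mathcal T$, since $z_1+z_2=\cos(b-a)$ and
$z_1-z_2=\cos(a+b)$. This is the substitution that Bailey \cite{Bai} used for
Appell's function $F_4$. We also set
$$
s=\ln\tan a,\quad t=\ln\tan b,\quad\xi=\sin^2a,\quad\eta=\sin^2b .
$$
Then $s<t$, $\xi<\eta$, $d\xi=2\xi(1-\xi)\,ds$ and $d\eta=2\eta(1-\eta)\,dt$.

\begin{lemma}\label{L:system}
The functions $X=\partial_s\ln g$ and $Y=-\partial_t\ln g$ are non-negative and
satisfy
\begin{align}
\partial_sX+X^2&=\xi n_1^2+(1-\xi)n_2^2+\xi(1-\xi)(2+\phi),\label{RX}\\
-\partial_tY+Y^2&=\eta n_1^2+(1-\eta)n_2^2+\eta(1-\eta)(2+\phi),\label{RY}\\
(\eta-\xi)\phi&=X+Y.\label{close}
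\end{align}
Moreover, $X\to|n_2|$ as $s\to-\infty$ with $t$ fixed, and $Y\to|n_1|$ as
$t\to+\infty$ with $s$ fixed.
\end{lemma}

\begin{proof}
Since $\partial_s=\sin a\cos a\,\partial_a$, we have $\partial_s\ln z_1=-\xi$
and $\partial_s\ln z_2=1-\xi$. The same formulas hold with $t$ and $\eta$. Hence
$$
X=(1-\xi)\phi_2-\xi\phi_1,\qquad Y=\eta\phi_1-(1-\eta)\phi_2,
$$
and \eqref{close} follows. As $s\to-\infty$ we have $\xi\to0$ and
$(z_1,z_2)\to(\cos b,0)\in\mathcal T$. As $t\to+\infty$ we have $\eta\to1$ and
$(z_1,z_2)\to(0,\sin a)\in\mathcal T$. This gives the two limits.

Next, $W=1-c$, where $c$ is the real scalar product of the points
$\omega=(e^{ix_1}\cos a,\,e^{ix_2}\sin a)$ and $\omega'=(\cos b,\sin b)$ of the
unit sphere $\mathbb S^3\subset\mathbb C^2$. In the coordinates $(a,x_1,x_2)$
the Laplace--Beltrami operator is
\begin{align*}
\Delta_{\mathbb S^3}&=\partial_a^2+(\cot a-\tan a)\partial_a
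+\frac{\partial_{x_1}^2}{\cos^2a}+\frac{\partial_{x_2}^2}{\sin^2a}\\
&=\frac1{\xi(1-\xi)}
\Bigl(\partial_s^2+\xi\,\partial_{x_1}^2+(1-\xi)\partial_{x_2}^2\Bigr).
\end{align*}
On functions of $c$ it acts as $(1-c^2)\partial_c^2-3c\,\partial_c$. Therefore
$$
\Delta_{\mathbb S^3}\frac1W=\frac{2(1+c)-3c}{W^2}=\frac2W+\frac c{W^2}
=(2+z_1\partial_{z_1}+z_2\partial_{z_2})\frac1W .
$$
Taking Fourier coefficients in $x$, we obtain
\begin{equation}\label{ode}
\partial_s^2g=\bigl(\xi n_1^2+(1-\xi)n_2^2+\xi(1-\xi)(2+\phi)\bigr)g,
\end{equation}
which is \eqref{RX}. The function $W$ is symmetric in $a$ and $b$, and the
calculation used only $a\ne b$. So \eqref{ode} also holds with $(t,\eta)$ in
place of $(s,\xi)$, and this is \eqref{RY}.

Finally, by \eqref{ode} the function $g$ is convex in $s\in(-\infty,t)$. It is
bounded as $s\to-\infty$, so it is non-decreasing, and $X\ge0$. In the same way
$g$ is convex in $t\in(s,\infty)$ and bounded as $t\to\infty$, so $Y\ge0$.
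\end{proof}

\begin{theorem}\label{T:pd}
For all $\lambda>\mu>0$ the function $G_\lambda/G_\mu$ is positive definite
on~$\Z^2$.
\end{theorem}

\begin{proof}
Let $e(\xi,\eta)=\dist(\phi)$, a continuous function on $0<\xi<\eta<1$. The
right-hand side of \eqref{RX} is the sum of $\xi(1-\xi)\phi$ and an element of
$\cN$. Its distance from $\cN$ is therefore at most $\xi(1-\xi)e$, and
similarly for \eqref{RY}. We apply Lemma~\ref{L:Riccati} to $X$ as a function
of $s$ and to $Y$ as a function of $-t$. By \eqref{close},
\begin{equation}\label{Volterra}
\begin{aligned}
(\eta-\xi)\,e(\xi,\eta)&\le\dist(X)+\dist(Y)\\
&\le\frac12\int_0^\xi e(\xi',\eta)\,d\xi'
+\frac12\int_\eta^1e(\xi,\eta')\,d\eta'.
\end{aligned}
\end{equation}

Fix $0<\xi_0<\eta_0<1$, with corresponding angles $a_0<b_0$. On the rectangle
$(0,\xi_0]\times[\eta_0,1)$ we have $z_1+z_2\le\cos(b_0-a_0)<1$. So $(z_1,z_2)$
stays in a compact subset of $\mathcal T$, and $e\le C$ on the rectangle for
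some $C$. For a point of the rectangle, both paths of integration in
\eqref{Volterra} lie in the rectangle, and $\eta-\xi\ge\eta_0-\xi_0$. Induction
on $k$ now gives
$$
e(\xi,\eta)\le\frac C{k!}\Bigl(\frac{\xi+1-\eta}{\eta_0-\xi_0}\Bigr)^k,
\qquad k=0,1,2,\dots
$$
Hence $e=0$. Thus $\phi\in\cN$ at every interior point of $\mathcal T$.

For $z_1=z_2=2/(4+\lambda)$ we have $G_\lambda=g/(4+\lambda)$, so that
$$
-\partial_\lambda\ln G_\lambda=\frac{1+\phi}{4+\lambda}\in\cN.
$$
Integration in $\lambda$ gives $\ln(G_\mu/G_\lambda)\in\cN$. By Schoenberg's
theorem the matrix $\bigl(G_\lambda(n-m)/G_\mu(n-m)\bigr)_{n,m\in E}$ is
positive semidefinite. The finite set $E$ was arbitrary.
\end{proof}

We have arrived at the main result.

\begin{theorem}\label{T:2D}
Let $0\le V\in l^1(\Z^2)$, $V\not\equiv0$. The negative eigenvalues
$-\lambda_j$ of $-\Delta-V$ satisfy
$$
\sum_j\frac1{G_{\lambda_j}(0)}=\sum_j\AGM(\lambda_j,\lambda_j+8)
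\le\sum_{n\in\Z^2}V(n).
$$
Equality holds if and only if $V$ is supported at a single point.
\end{theorem}

\begin{proof}
The inequality, and its strictness for $|\Omega|\ge2$, follow from
Theorem~\ref{T:pd} and Proposition~\ref{P:scheme}. The function $F_2$ increases
from $0$ to $\infty$. So for $V=v\delta$ with any $v>0$ there is exactly one
negative eigenvalue, and $F_2(\lambda_1)=v$ by \eqref{BS}.
\end{proof}

\begin{remark}
We proved that $\phi\in\cN$ for all $z_1,z_2$, and not only for $z_1=z_2$.
Hence $\sum_j1/G_{\lambda_j}(0)\le\sum_nV(n)$ also holds for
$w_1\D_1^*\D_1+w_2\D_2^*\D_2-V$ with any $w_1,w_2>0$, where $G_\lambda$ is the
corresponding Green's function.
\end{remark}

\section{Dimension three and higher}\label{S:3D}

We first show that Theorem~\ref{T:pd} does not extend beyond two dimensions.

\begin{proposition}\label{P:fail}
Let $d\ge3$ and let $\mu$ be sufficiently large. Then $G_{\mu+h}/G_\mu$ is not
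positive definite for small $h>0$.
\end{proposition}

\begin{proof}
Put $\zeta=1/(2d+\mu)$. Then $G_\mu(n)=\sum_l\zeta^{l+1}w_l(n)$, where $w_l(n)$
is the number of nearest-neighbor paths of length $l$ from $0$ to $n$. Suppose
that $n$ has $k$ coordinates equal to $\pm1$ and the others equal to $0$. Then
$w_k(n)=k!$ and $w_{k+2}(n)=(k+2)!\,(d-k/2)$. So
$\psi(n):=\zeta\partial_\zeta\ln G_\mu(n)$ equals
$$
\psi_k=k+1+(k+1)(k+2)(2d-k)\zeta^2+O(\zeta^4).
$$
For $\gamma_n=(-1)^{n_1+n_2+n_3}$ on the cube $\{0,1\}^3\times\{0\}^{d-3}$ we
find
$$
\sum_{n,m}\gamma_n\gamma_m\psi(n-m)=8(\psi_0-3\psi_1+3\psi_2-\psi_3)
=48\zeta^2+O(\zeta^4)>0 .
$$
Since $\sum_n\gamma_n=0$ and $G_{\mu+h}/G_\mu=1-h\zeta\psi+O(h^2)$, the
quadratic form of this ratio is negative on $\gamma$.
\end{proof}

We therefore apply Lemma~\ref{L:major} to a majorant of the Green's function.
For $d\ge3$ the function $1/\varepsilon$ is integrable. Hence $G_0$ and $r_0$
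are defined and positive definite, and \eqref{walk} holds for $\lambda=0$. Let
$p=p_d=r_0(e_1)$ be the return probability of the simple random walk. The
equation for $G_\lambda$ at the origin gives
\begin{equation}\label{origin}
F_d(\lambda)=\lambda+2d\bigl(1-r_\lambda(e_1)\bigr),\qquad
A:=F_d(0)=\frac1{\K_d(0)}=2d(1-p).
\end{equation}
With $z$ as in \eqref{walk}, we define
\begin{equation}\label{rho}
\rho_\lambda=\alpha r_0+(1-\alpha)\delta,\qquad
\alpha=\alpha(\lambda)=\frac A{A+\lambda}=\frac{(1-p)z}{1-pz},
\end{equation}
where $\delta$ is the unit mass at the origin.

\begin{lemma}\label{L:rho}
\textup{(i)} The family $\rho_\lambda$ satisfies the assumptions of
Lemma~\ref{L:major}.

\textup{(ii)} The function $\rho_\lambda-(A+\lambda)G_\lambda$ is positive
definite. In particular, $F_d(\lambda)\ge A+\lambda$.

\textup{(iii)} $r_\lambda(n)\le\rho_\lambda(n)$ for all $n\in\Z^d$.
\end{lemma}

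\begin{proof}
(i) The function $\rho_\lambda$ is positive and positive definite, and
$\rho_\lambda(0)=1$. For $\lambda>\mu$ we have
$\rho_\lambda/\rho_\mu=\beta+(1-\beta)\delta$ with
$\beta=\alpha(\lambda)/\alpha(\mu)\in(0,1)$, which is positive definite.

(ii) The function $\rho_\lambda/(A+\lambda)$ is the sequence of Fourier
coefficients of $\alpha^2/\varepsilon+(1-\alpha)^2/\lambda$. By the
Cauchy--Schwarz inequality this expression is at least
$1/(\varepsilon+\lambda)$.

(iii) We first check that
\begin{equation}\label{p}
p\le\tfrac12,\qquad 2d\,p(1-p)\ge1 .
\end{equation}
For $d=3$ this follows from Watson's value $\K_3(0)=0.2527\dots$ (see
\cite{ILZ}), which gives $p_3=0.340\dots$. Projecting the walk from $e_1$ onto
the first three coordinates shows that $p_d\le p_3$. For $d\ge4$ we count the
paths from $e_1$ with $T=1$ and $T=3$, and get
$$
p\ge\frac{1+y}{2d},\qquad y=\frac{4d-3}{4d^2}\le\frac14 .
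$$
Since $p(1-p)$ increases on $[0,1/2]$, it suffices to have $2dy\ge(1+y)^2$.
This holds because $2dy\ge13/8>25/16$. So \eqref{p} is proved.

By \eqref{walk}, for $n\ne0$ the ratio $r_\lambda(n)/r_0(n)$ is the expectation
of $z^T$ given $T<\infty$. We must show that it is at most $\alpha$. The
inequality $z^2\le\alpha$ is equivalent to $p(1+z)\le1$, so it holds by
\eqref{p}. This settles all $n\ne0$ that are not neighbors of the origin, since
for them $T\ge2$. For a neighbor of the origin, the conditional probability of
$T=1$ is $1/(2dp)\le1-p$, and otherwise $T\ge3$. Hence
$$
\frac{r_\lambda(n)}{r_0(n)}\le(1-p)z+pz^3\le(1-p)z+pz\alpha=\alpha .
$$
This proves (iii).
\end{proof}

\begin{theorem}\label{T:3D}
Let $d\ge3$ and $0\le V\in l^1(\Z^d)$, and suppose that $-\Delta-V$ has a
negative eigenvalue. Then \eqref{3D} holds, with equality for $V=v\delta$,
$v>1/\K_d(0)$. Inequality \eqref{merge} holds, and neither of its two
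coefficients can be increased. Finally,
\begin{equation}\label{cd}
\sum_jF_d(\lambda_j)\le c_d\sum_{n\in\Z^d}V(n),\qquad
c_d=1+\frac{d\,p_d^2}{2(1-p_d)} .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{L:rho}(ii) we have $(A+\lambda)L[G_\lambda]\le L[\rho_\lambda]$.
Together with \eqref{BS} this gives
$A+\lambda_j\le\sigma_j[\rho_{\lambda_j}]$ for every $j$. The top eigenvalue of
a symmetric matrix with non-negative entries is monotone in the entries, so
Lemma~\ref{L:rho}(iii) gives
$$
F_d(\lambda_1)=\sigma_1[r_{\lambda_1}]\le\sigma_1[\rho_{\lambda_1}].
$$
Lemma~\ref{L:major} now yields \eqref{3D}, and \eqref{merge} follows from
$F_d(\lambda_1)\ge A+\lambda_1$.

For $V=v\delta$ with $v>A$ there is one negative eigenvalue, and
$F_d(\lambda_1)=v$. The limits $v\to A$ and $v\to\infty$ show that the
coefficients in \eqref{merge} are sharp.

By \eqref{walk} we have $r_\lambda(e_1)\ge z/(2d)$. Also
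$A+\lambda=2d(1-pz)/z$. So \eqref{origin} gives
$$
\frac{F_d(\lambda)}{A+\lambda}-1=\frac{z\,(p-r_\lambda(e_1))}{1-pz}
\le\frac{z\,(p-z/(2d))}{1-pz}\le\frac{d\,p^2}{2(1-p)} .
$$
Thus \eqref{cd} follows from \eqref{merge}.
\end{proof}

\begin{remark}
We have $c_3<1.27$. The classical expansion $p_d=\frac1{2d}+O(d^{-2})$
\cite{Mon} gives $c_d=1+\frac1{8d}+O(d^{-2})$. We expect that $c_d$ can be
replaced by $1$, but this remains open. By Proposition~\ref{P:scheme}(i), a
counterexample would need at least three negative eigenvalues.
\end{remark}

\section{Higher order difference operators}\label{S:higher}

Inequality \eqref{additive} extends to higher order differences \cite{ILZ}, and
so does \eqref{one}. The passage to the sum over all eigenvalues does not. For
related results on higher order differential operators see \cite{FO}. In this
section only, $G_\lambda$ is the Green's function of $\Delta^2+\lambda$ on $\Z$,
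$F(\lambda)=1/G_\lambda(0)$, and $r_\lambda=F(\lambda)G_\lambda$.

\begin{proposition}
There is a $V\ge0$ supported on $\{0,2\}$ such that $\Delta^2-V$ has two
negative eigenvalues and $F(\lambda_1)+F(\lambda_2)>\sum_nV(n)$.
\end{proposition}

\begin{proof}
As $\lambda\to0$ we have $r_\lambda(2)\to1$. As $\lambda\to\infty$ we have
$G_\lambda(2)=-\lambda^{-2}+O(\lambda^{-3})$. So $r_{\lambda_0}(2)=0$ for some
$\lambda_0>0$. By analyticity, $|r_\lambda(2)|$ is strictly increasing on an
interval $I=(\lambda_0,\lambda_0+h)$.

Let $V(0)=V(2)=v$. For $v=F(\lambda_0)$ the number $-\lambda_0$ is a double
eigenvalue. For slightly larger $v$ both $\lambda_1$ and $\lambda_2$ lie in
$I$, and \eqref{BS} reads
$$
F(\lambda_1)=v\bigl(1+|r_{\lambda_1}(2)|\bigr),\qquad
F(\lambda_2)=v\bigl(1-|r_{\lambda_2}(2)|\bigr).
$$
Hence $\lambda_1>\lambda_2$, and the sum of the two expressions exceeds $2v$.
\end{proof}

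\section{Applications}\label{S:Appl}

\subsection*{Lieb--Thirring inequalities}
We set $c_1=c_2=1$, so that the inequality in \eqref{cd} holds in every
dimension. For admissible $\theta$ let
$$
\mathrm L_d(\theta):=\sup_{\lambda>0}\lambda^\theta G_\lambda(0)
=\theta^\theta(1-\theta)^{1-\theta}\K_d(\theta).
$$

\begin{theorem}\label{T:LT}
Let $0<q\le1$ and $0\le V\in l^q(\Z^d)$. Then
\begin{equation}\label{Fq}
\sum_jF_d(\lambda_j)^q\le c_d^q\sum_nV(n)^q .
\end{equation}
For admissible $\theta$ the best constant $C$ in
$\sum_j\lambda_j^{\theta q}\le C\sum_nV(n)^q$ satisfies
$$
\mathrm L_d(\theta)^q\le C\le c_d^q\,\mathrm L_d(\theta)^q .
$$
In particular, \eqref{LT2} holds and its constant is sharp.
\end{theorem}

\begin{proof}
Let $V_1\ge V_2\ge\dots$ be the decreasing rearrangement of $V$. Let $V'$ be
obtained from $V$ by replacing its $k$ largest values by zero. This is a
perturbation of rank at most $k$, so $\lambda_{j+k}(V)\le\lambda_j(V')$
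whenever the left-hand side exists. Applying \eqref{cd} to $V'$, we get
$$
\sum_{j>k}F_d(\lambda_j)\le\sum_{j>k}c_dV_j,\qquad k=0,1,2,\dots
$$
For a non-increasing summable sequence $y_j\ge0$ and $\tau>0$,
$$
\sum_j\min(y_j,\tau)=\min_{k\ge0}\Bigl(k\tau+\sum_{j>k}y_j\Bigr).
$$
Hence $\sum_j\min(F_d(\lambda_j),\tau)\le\sum_j\min(c_dV_j,\tau)$. For $q<1$ we
obtain \eqref{Fq} from the identity
$$
y^q=q(1-q)\int_0^\infty\min(y,\tau)\,\tau^{q-2}\,d\tau .
$$
For $q=1$, \eqref{Fq} is \eqref{cd}.

The upper bound for $C$ follows from
$\lambda^\theta\le\mathrm L_d(\theta)F_d(\lambda)$. For the lower bound we take
$V=F_d(\lambda)\delta$, whose only negative eigenvalue is $-\lambda$, and
optimize in $\lambda$.
\end{proof}

\subsection*{The logarithmic endpoint in two dimensions}

\begin{corollary}
Inequality \eqref{log} holds for all $0\le V\in l^1(\Z^2)$. It fails if either
$1/(4\pi)$ or $32$ is replaced by a smaller number.
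\end{corollary}

\begin{proof}
For $0<a<b$ Gauss's integral is
$$
\frac1{\AGM(a,b)}=\frac2\pi\int_0^\infty
\frac{d\tau}{\sqrt{(\tau^2+a^2)(\tau^2+b^2)}} .
$$
The substitution $\tau\mapsto ab/\tau$ shows that the integral is twice its
part over $(0,\sqrt{ab})$. Therefore
$$
\frac1{\AGM(a,b)}\le\frac4{\pi b}\operatorname{arsinh}\sqrt{\frac ba}
\le\frac2{\pi b}\ln\Bigl(2+\frac{4b}a\Bigr).
$$
We take $a=\lambda_j$, $b=\lambda_j+8$ and apply Theorem~\ref{T:2D}. For
sharpness we take $V=F_2(\lambda)\delta$ and use the expansion
$4\pi G_\lambda(0)=\ln(32/\lambda)+o(1)$ as $\lambda\to0$ (see \cite{ILZ}).
\end{proof}

\subsection*{Potentials of arbitrary sign}

\begin{corollary}
For real $V\in l^1(\Z^2)$ the eigenvalues $E_j$ of $-\Delta-V$ outside $[0,8]$
satisfy
$$
\sum_j\AGM\bigl(|E_j|,|E_j-8|\bigr)\le\sum_{n\in\Z^2}|V(n)|.
$$
\end{corollary}

\begin{proof}
By the variational principle and Theorem~\ref{T:2D}, the terms with $E_j<0$
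contribute at most $\sum_nV_+(n)$. Conjugation by $(-1)^{n_1+n_2}$ turns
$-\Delta-V$ into $8-(-\Delta+V)$. So the terms with $E_j>8$ contribute at most
$\sum_nV_-(n)$.
\end{proof}

\end{document}
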